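# Distributed Mechanism Design with No-Regret Learning Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable mechanisms for private and public goods are usually designed for agents who best-respond, and are tuned to known bounds on the curvature of utilities. We ask when a distributed mechanism can attain the efficient allocation under *every* learning dynamic with vanishing external regret. This is possible whenever the two-way links of the communication network form a connected graph with an odd cycle. On such a network we give a mechanism that has no tuning parameters, covers general concave utilities and convex constraints, and balances the budget at every message profile. Agents send on average fewer than three numbers per good. Along any sequence of play, the cumulative efficiency loss equals the agents' total regret against their equilibrium messages. We then prove converses for smooth, nondegenerate mechanisms with concave payoffs and any finite message dimension, once the range of curvatures is wide enough. The network condition is necessary, so no such mechanism works on a tree or a one-way ring. Allocations cannot be feasible at every message profile. Finally, even with broadcast communication, no such mechanism is stable under both best-response and no-regret learning.

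## 1 Introduction

Walrasian and Lindahl allocations have long been known to be implementable in Nash equilibrium (NE) [2, 3]. Agents who do not know each other's utilities must find the equilibrium by learning, so a mechanism should work for as many learning dynamics as possible. This led to the supermodular mechanisms of Chen [4] and the contractive mechanisms of Healy and Mathevet [5]. Sinha and Anastasopoulos [1] obtained contractive mechanisms that are also *distributed*: each agent's allocation and tax depend only on messages in her neighborhood of a given network. Two issues remain.

The first is the class of learners. Contraction covers dynamics built from best responses, whereas the standard requirement on a learning algorithm is vanishing external regret. The long-run outcomes of such algorithms are the coarse correlated equilibria (CCE) [6], which can be inefficient even when the NE is unique and efficient. For proportional allocation and related auctions, the known CCE guarantees are constant fractions of optimal welfare [7, 8]. Banerjee, Chen and Sun [9] obtain exact implementation in correlated equilibrium with finite mechanisms, which needs the stronger property of vanishing internal regret. Other mechanisms converge under one specified adjustment process [10, 11].

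The second issue is the cost of the guarantee. The mechanisms of [1] need known curvature bounds, and each of the $N$ agents sends $N+1$ numbers per good. That paper leaves open an average message dimension of $o(N)$, general constraints, and budget balance away from equilibrium. Heydaribeni and Anastasopoulos [12] obtain small messages for network problems, but their guarantee concerns Nash equilibria only.

Our objective is to determine what distributed mechanisms can guarantee to no-regret learners. There are three main results.

1. If the two-way links form a connected non-bipartite graph, one mechanism attains the efficient allocation under all no-regret dynamics. For these networks and learners it resolves the three open problems of [1], and it needs no curvature bounds (Propositions 1 and 2). We know of no earlier mechanism with finite-dimensional messages that implements Walrasian or Lindahl outcomes for all no-regret learners, even under broadcast.
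2. On every other network the task is impossible, even if the designer knows the curvature bounds, provided they are far enough apart (Proposition 3).
3. For a wide enough range of curvatures, best-response stability and no-regret implementation exclude each other (Proposition 5). In particular, the mechanisms of [1] then have inefficient CCE.

The negative results concern *regular* mechanisms (Definition 2). This class contains the mechanisms of [1] and our own.

The construction follows the principle of [2, 3] that an agent trades at prices set by others, and arranges the taxes to be pairwise zero-sum. Summing regrets in games of this kind is a known technique [13, 14]. The converses start from a weighted sum of regrets, the device with which Sandomirskiy and Wincelberg [15] characterize finite games with a unique pure CCE. We show that one set of weights must serve all curvatures at once. Proposition 5 then uses the Schwarz lemma, in the spirit of Tannenbaum's treatment of gain margins [16]. Earlier impossibility results concern balanced two-agent mechanisms [17] or general preferences [18]. Ours hold for quasi-linear utilities, with no requirement of budget balance.

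Section 2 describes the allocation problems and Section 3 presents the mechanism. Section 4 gives its learning guarantees and Section 5 the converses. Proofs are in the appendices.

## 2 Model

The agents are $\mathcal N=\{1,\dots,N\}$, with $N\ge2$. In a directed graph $\mathcal G$ on $\mathcal N$, agent $i$ listens to her out-neighbors $\mathcal N(i)$. The *two-way graph* $\mathcal G_2$ is the undirected graph that joins $i\neq j$ when each listens to the other.

Agent $i$ has a private utility $v_i:\mathbb R^K\to\mathbb R\cup\{-\infty\}$ that is proper, concave and upper semicontinuous. For a linear subspace $L\subset(\mathbb R^K)^N$, the designer wants to solve
$$\max_{x\in L}\;V(x),\qquad V(x)=\sum_i v_i(x_i).\tag{1}$$

### 2.1 Private goods allocation problem

There are $K$ goods with total supply $c$, and $x_i$ is agent $i$'s consumption minus $c/N$. Then
$$L=\Big\{x:\sum_i x_i=0\Big\},\qquad L^\perp=\{p:p_1=\dots=p_N\}.$$
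This covers coupled convex constraints. To maximize $\sum_i f_i(a_i)$ subject to $\sum_i g_i(a_i)\le c$, take $v_i(x_i)=\sup\{f_i(a_i):g_i(a_i)\le x_i+c/N\}$.

### 2.2 Public goods allocation problem

There is a public good with $K$ features. As in [1], each agent is assigned a level $x_i$, and feasibility means that the levels agree:
$$L=\{x:x_1=\dots=x_N\},\qquad L^\perp=\Big\{p:\sum_i p_i=0\Big\}.$$
Convex constraints on the public good enter through the domains of the $v_i$.

In both problems, a *competitive equilibrium* (Walrasian or Lindahl) is a pair $(x^*,p^*)\in L\times L^\perp$ such that each $x_i^*$ maximizes $v_i(x_i)-p_i^*\cdot x_i$. We assume that one exists. This holds, for instance, if the utilities are finite and (1) has a solution. Define the *efficiency loss*
$$\Gamma(x)=V(x^*)-V(x)+p^*\cdot x .$$
Since $p^*\cdot x^*=0$, we have $\Gamma\ge0$ everywhere. On $L$, $\Gamma$ is the loss in welfare, so $x^*$ solves (1).

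## 3 A mechanism for the private and public goods problems

### 3.1 Definitions

A mechanism consists of message spaces $\mathcal M_i$, allocation functions $\hat x_i$ and tax functions $\hat t_i$ on $\mathcal M=\prod_i\mathcal M_i$. It induces the game with payoffs
$$u_i(m)=v_i(\hat x_i(m))-\hat t_i(m).$$
It is *distributed* if $\hat x_i$ and $\hat t_i$ depend only on $m_i$ and $(m_j)_{j\in\mathcal N(i)}$.

### 3.2 Mechanism

Suppose that $\mathcal G_2$ is connected and contains an odd cycle. Its *double cover* has vertices $i$ and $i'$ for each agent, and an edge $\{i,j'\}$ for each ordered pair $(i,j)$ of adjacent agents. Any two agents are joined in $\mathcal G_2$ by walks of both parities, so the double cover is connected. Fix a spanning tree of it, and let $\mathcal T$ be the corresponding set of $2N-1$ ordered pairs.

Agent $i$ announces a quote $q_i\in\mathbb R^K$ and an order $y_{ij}\in\mathbb R^K$ for each $(i,j)\in\mathcal T$. In both problems her tax is
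$$\hat t_i(m)=\sum_{j:(i,j)\in\mathcal T}y_{ij}\cdot q_j\;-\;q_i\cdot\sum_{j:(j,i)\in\mathcal T}y_{ji}.\tag{2}$$

**Private goods.** Orders are unrestricted and $\hat x_i(m)=\sum_j y_{ij}$. The quotes are prices. Each agent buys or sells at her neighbors' prices and is paid for the orders placed at her own.

**Public goods.** Agent $i$'s orders must satisfy $\sum_j y_{ij}=0$, and $\hat x_i(m)=q_i$. The quotes are levels of the good. The order $y_{ij}$ is a subsidy that $i$ pays to $j$ per unit of $j$'s level.

In either case, an agent who can place orders at two different quotes has an arbitrage opportunity. Arbitrage equalizes quotes at distance two, and the odd cycle lets this agreement spread to all agents.

### 3.3 Results

**Fact 1 (Distributed).** *The mechanism is distributed. Its total message dimension is $(3N-1)K$ for private goods and $(2N-1)K$ for public goods. The message $m_i=0$ guarantees agent $i$ the payoff $v_i(0)$.*

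This is immediate from the definitions. The analysis rests on the bilinear form
$$\omega(m',m)=\sum_i\hat t_i(m_i',m_{-i})=\sum_{(i,j)\in\mathcal T}\big(y'_{ij}\cdot q_j-y_{ij}\cdot q'_j\big),\tag{3}$$
which is skew-symmetric. Say that $m$ *generates* the prices $p\in(\mathbb R^K)^N$ if $\omega(m',m)=p\cdot\hat x(m')$ for all $m'$. Equivalently, each agent $i$ facing $m_{-i}$ pays exactly $p_i$ per unit, whatever she announces.

**Lemma 1 (Prices).** *If $m$ generates $p$, then $\hat x(m)\in L$ and $p\in L^\perp$. For every $(x,p)\in L\times L^\perp$, exactly one profile $m[x,p]$ has allocation $x$ and generates $p$. It is linear in $(x,p)$.*

**Proposition 1 (Full Implementation and Budget Balance).** *The taxes sum to zero at every message profile. The Nash equilibria are exactly the profiles $m[x^*,p^*]$ with $(x^*,p^*)$ a competitive equilibrium. At such a profile agent $i$ pays $p_i^*\cdot x_i^*$.*

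*Proofs.* See Appendix A.

## 4 Learning Guarantees

Let $m(1),m(2),\dots$ be a sequence of play with finite payoffs, and write $x(n)=\hat x(m(n))$. Agent $i$'s regret against a fixed message $m_i'$ is
$$R_i^T(m_i')=\sum_{n=1}^T\big[u_i(m_i',m_{-i}(n))-u_i(m(n))\big].$$

**Definition 1 (No-Regret Implementation).** A sequence has *no regret* if $\limsup_T R_i^T(m_i')/T\le0$ for all $i$ and $m_i'$. A mechanism *implements under no-regret learning* on a class of strictly concave utilities if, for every profile in the class, every no-regret sequence satisfies
$$\frac1T\sum_{n\le T}\|x(n)-x^*\|\to0.$$

Nothing else is assumed about behavior. Agents may use different algorithms, step sizes and feedback, and their play may be correlated.

### 4.1 Results

Let $m^*=m[x^*,p^*]$, and let $\bar x_T$ and $\bar m_T$ denote averages over the first $T$ rounds.

**Proposition 2 (Loss Equals Regret).** *In the mechanism of Section 3, every sequence of play satisfies, for all $T$ and $r\ge0$,*
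$$\sum_{n=1}^T\Gamma(x(n))+rT\operatorname{dist}(\bar x_T,L)=\max_{p\in L^\perp,\ \|p-p^*\|\le r}\ \sum_iR_i^T\big(m_i[x^*,p]\big).\tag{4}$$
*If the sequence has no regret, then:*

*(a) The average loss and $\operatorname{dist}(\bar x_T,L)$ tend to zero, and average welfare tends to $V(x^*)$.*

*(b) If the utilities are strictly concave, then $\frac1T\sum_{n\le T}\|x(n)-x^*\|\to0$.*

*(c) If they are also differentiable at $x^*$, then $\bar m_T\to m^*$, and each agent's average payoff tends to $v_i(x_i^*)-p_i^*\cdot x_i^*$.*

*Proof.* See Appendix B.

The proof uses regret only against messages near $m^*$, so agents may confine themselves to bounded sets. For example, suppose utilities are finite and each agent runs projected gradient ascent on a compact convex set with $m_i^*$ in its interior. Regret is then $O(\sqrt T)$ [19], and (4) bounds both the average loss and the infeasibility of $\bar x_T$ by $O(T^{-1/2})$. Any better regret bound transfers in the same way.

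## 5 Limits of Learning Guarantees

The mechanism of Section 3 has three apparent weaknesses. It needs a condition on the network. Its allocation during learning is feasible only on average. Its payoffs are linear in some message components, so best-response dynamics are not well defined. We show that regular mechanisms cannot avoid the first two, and cannot add best-response stability.

Take $K=1$. For $\eta>1$, let $\mathcal V_\eta$ be the set of profiles of $C^2$ utilities on $\mathbb R$ with $-\eta\le v_i''\le-1/\eta$. Apart from the endpoints, this is the model of [1]. The mechanism may depend on $\eta$.

**Definition 2 (Regular Mechanism).** A mechanism whose message spaces are convex subsets of Euclidean spaces is *regular* on $\mathcal V_\eta$ if:

- **(R1)** For every profile in $\mathcal V_\eta$, each $u_i$ is concave in $m_i$.
- **(R2)** For at least one profile in $\mathcal V_\eta$, there is an interior NE near which all $\hat x_i,\hat t_i$ are $C^2$, and at which the Jacobian of $(\nabla_{m_i}u_i)_{i}$ is nonsingular.

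A distribution $\nu$ on $\mathcal M$ is a CCE if $\mathbb E_\nu u_i(m_i',m_{-i})\le\mathbb E_\nu u_i(m)$ for all $i$ and $m_i'$. Call a mechanism *CCE-efficient* on $\mathcal V_\eta$ if, for each profile in $\mathcal V_\eta$, every finitely supported CCE has $\hat x(m)=x^*$ on its support.

Implementation under no-regret learning implies CCE-efficiency. Indeed, a finitely supported CCE is the limiting frequency of some sequence in its support, and that sequence has no regret.

**Definition 3 (Cournot Stability).** A mechanism is *Cournot stable* on $\mathcal V_\eta$ if, for every profile and every NE, the best-response map is single-valued and Lipschitz near the NE, and the NE is Lyapunov stable under its iteration.

This holds whenever the best response is a contraction in some norm.

### 5.1 Results

The following statements hold for both private and public goods.

**Proposition 3 (Network Characterization).** *For each $N\geq 2$ there is an $\eta_0(N)$ such that, for every $\eta\ge\eta_0(N)$ and every directed graph $\mathcal G$ on $N$ agents, the following are equivalent.*

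*(a) The two-way graph $\mathcal G_2$ is connected and contains an odd cycle.*

*(b) Some regular distributed mechanism implements under no-regret learning on $\mathcal V_\eta$.*

*(c) Some regular distributed mechanism is CCE-efficient on $\mathcal V_\eta$.*

*When (a) holds, the mechanism of Section 3 works for all $\eta$ at once.*

**Proposition 4 (Off-Equilibrium Feasibility).** *The threshold $\eta_0(N)$ can be chosen so that, for $\eta\ge\eta_0(N)$, no regular CCE-efficient mechanism on $\mathcal V_\eta$ has $\hat x(m)\in L$ for all $m$.*

*Proofs.* See Appendices C and D.

The proof shows that, as $\eta$ grows, any CCE-efficient mechanism must resemble ours along its equilibrium directions. Each agent controls her own allocation, and the interaction between any two agents becomes zero-sum. A one-way link cannot carry a zero-sum interaction. The remaining interactions must route a flow through the double cover of $\mathcal G_2$, which therefore has to be connected.

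Thus trees, rectangular grids, even rings and one-way rings all fail, although they support contractive mechanisms [1]. A single added link that closes a triangle repairs any two-way tree with $N\ge3$.

**Proposition 5 (Incompatibility).** *If $\eta\ge13\sqrt N$, no regular mechanism is both Cournot stable and CCE-efficient on $\mathcal V_\eta$. This holds for every communication graph, including the complete one.*

*Proof.* See Appendix E.

Cournot stability confines the eigenvalues of the best-response Jacobian to the unit disc. CCE-efficiency confines them to real part at most $1/2$. Together these limit how strongly the curvatures of two agents can interact, and efficiency requires a stronger interaction.

The mechanisms of [1] have negative definite own Hessians and contractive best responses, so they are regular and Cournot stable. They therefore have inefficient CCE when $\eta>13\sqrt N$.

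Their expected loss in a CCE is in fact unbounded over the class of utilities. Write $v_i(x_i^*+s)=v_i(x_i^*)+p_i^*s-\psi_i(s)$. Replace $\psi_i(s)$ by $C^2\psi_i(s/C)$, which preserves the curvature bounds, and dilate the CCE about the NE by the factor $C>0$. Since allocations are affine and taxes quadratic, all deviation gains and the expected loss are multiplied by $C^2$.

**Generalizing to $K>1$.** The impossibility statements carry over whenever the profile in (R2) is additively separable across goods. Fix the utilities for goods $2,\dots,K$ and absorb them into the taxes.

## 6 Conclusion

For regular mechanisms and wide curvature ranges, no-regret learners can be led to the efficient allocation exactly when the two-way links form a connected non-bipartite graph. On those networks a bilinear tax suffices, with small messages, exact budget balance and no tuning. The designer must, however, choose between this guarantee and best-response stability.

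**Future Work.** Our threshold $\eta_0(N)$ is not explicit, and we do not know whether the factor $\sqrt N$ in Proposition 5 is needed. The converses leave open nonsmooth, nonconcave or randomized mechanisms, as well as approximate implementation.

## A Proofs of Lemma 1 and Proposition 1 (Prices, Full Implementation)

**Lemma 1.** Call $\sum_jy_{ij}$ the row sums of $y$, and $\sum_iy_{ij}$ its column sums. Since $\mathcal T$ is a spanning tree of a bipartite graph, any prescribed row and column sums with equal totals determine exactly one $y$. This follows by removing leaves one at a time.

For private goods, comparing coefficients in (3) shows that $m$ generates $p$ if and only if:

- $q_j=p_i$ for all $(i,j)\in\mathcal T$, and
- all column sums vanish.

By connectedness, the first condition says that all $q_j$ and $p_i$ are equal. The second gives $\sum_i\hat x_i(m)=0$. Conversely, $(x,p)\in L\times L^\perp$ determines $q$, and it determines $y$ through the row sums $x_i$ and the column sums $0$.

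For public goods, $y'$ ranges over arrays with zero row sums. So $m$ generates $p$ if and only if:

- for each $i$, the quotes $q_j$ with $(i,j)\in\mathcal T$ agree, and
- the $j$th column sum is $-p_j$ for each $j$.

By connectedness, the first condition says that all quotes agree. The second gives $\sum_jp_j=0$, since the row sums vanish. Conversely, $(x,p)\in L\times L^\perp$ determines $q=x$ and then $y$. Linearity is clear in both cases. ∎

**Proposition 1.** Skew-symmetry gives $\sum_i\hat t_i(m)=\omega(m,m)=0$.

The allocation $\hat x_i$ is a linear function of $m_i$ alone, and it is onto $\mathbb R^K$. The tax $\hat t_i(\cdot,m_{-i})$ is also linear. At an NE it must vanish on the kernel of $\hat x_i$, since otherwise agent $i$ could lower her tax without changing her allocation. So every NE generates some $p$.

A profile that generates $p$ is an NE exactly when each $\hat x_i(m)$ maximizes $v_i(x_i)-p_i\cdot x_i$. Its taxes are $p_i\cdot\hat x_i(m)$. Lemma 1 completes the proof. ∎

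## B Proof of Proposition 2 (Loss Equals Regret)

By budget balance and (3),
$$\sum_i\big[u_i(m_i',m_{-i})-u_i(m)\big]=V(\hat x(m'))-V(\hat x(m))-\omega(m',m).\tag{5}$$
Take $m'=m[x^*,p]$. Then $-\omega(m',m)=\omega(m,m')=p\cdot\hat x(m)$, so the right side of (5) is
$$\Gamma(\hat x(m))+(p-p^*)\cdot\hat x(m).$$
Summing over rounds and maximizing over $p$ gives (4).

(a) Fix $r>0$. The total regret is affine in $p$, and the ball in (4) lies in the convex hull of finitely many points of $L^\perp$. So the right side of (4) is at most $o(T)$. Both terms on the left are nonnegative, hence both are $o(T)$. Average welfare equals $V(x^*)-\frac1T\sum_n\Gamma(x(n))+p^*\cdot\bar x_T$, and $|p^*\cdot\bar x_T|\le\|p^*\|\operatorname{dist}(\bar x_T,L)$.

(b) The function $\Gamma$ is convex, lower semicontinuous, and vanishes only at $x^*$. For each $\varepsilon>0$ it is therefore at least some $c_\varepsilon>0$ on the sphere of radius $\varepsilon$ about $x^*$. By convexity, $\|x-x^*\|\le\varepsilon+\varepsilon\Gamma(x)/c_\varepsilon$ for all $x$. Now average and use (a).

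(c) Apply (5) with $m'=m^*+d$. The average total regret is
$$\frac1T\sum_n\Gamma(x(n))-\Gamma(x^*+\hat x(d))-\omega(d,\bar m_T-m^*).$$
Hence
$$\limsup_T\big[-\omega(d,\bar m_T-m^*)\big]\le\Gamma(x^*+\hat x(d)).$$
Replace $d$ by $\pm sd$, divide by $s$ and let $s\downarrow0$. Since $\nabla\Gamma(x^*)=0$, we get $\omega(d,\bar m_T-m^*)\to0$ for every $d$. By (b), $\hat x(\bar m_T-m^*)\to0$ as well. The linear map $m\mapsto(\hat x(m),\omega(\cdot,m))$ is injective by Lemma 1, so $\bar m_T\to m^*$.

The payoff $u_i(m_i^*,\cdot)$ is affine. No regret against $m_i^*$ therefore makes the lower limit of agent $i$'s average payoff at least $u_i(m^*)$. By (a), the sum of the average payoffs tends to $V(x^*)=\sum_iu_i(m^*)$. So each tends to $u_i(m^*)$. ∎

## C Second-Order Conditions for CCE-Efficiency

Fix a regular CCE-efficient mechanism on $\mathcal V_\eta$, and put $\ell=1/\eta$. Let $v^0$ and $m^*$ be the profile and NE in (R2). An NE is a CCE, so $x^*=\hat x(m^*)$ is efficient for $v^0$. Put $p_i^*=(v_i^0)'(x_i^*)$ and $h_i^0=-(v_i^0)''(x_i^*)$. Then $p^*\in L^\perp$.

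Call $v\in\mathcal V_\eta$ *tangent* if $v_i'(x_i^*)=p_i^*$ for all $i$. Its *curvature* is $h=(-v_i''(x_i^*))_i$. For any tangent profile, $x^*$ is efficient. Also $m^*$ satisfies the first-order conditions, so it is an NE by (R1).

Let $\tau_i=\hat t_i-p_i^*\hat x_i$, so that $\nabla_{m_i}\tau_i(m^*)=0$, and let $c_{ij}=\nabla_{m_j}\hat x_i(m^*)$. For a tangent profile of curvature $h$, the Jacobian $Q(h)$ of $(-\nabla_{m_i}u_i)_i$ at $m^*$ has blocks
$$Q_{ij}(h)=\nabla^2_{m_im_j}\tau_i(m^*)+h_i\,c_{ii}c_{ij}^\top.$$
For a direction $z=(z_1,\dots,z_N)$ in message space, define
$$X_i(z)=\sum_jc_{ij}\cdot z_j,\qquad B_i(z)=c_{ii}\cdot z_i,$$
$$\rho_i(z;h)=\tfrac12z_i^\top Q_{ii}(h)z_i+\sum_{j\ne i}z_i^\top Q_{ij}(h)z_j .$$
Here $X_i$ is the change in agent $i$'s allocation, and $B_i$ is the part she causes herself. The form $\rho_i$ is her second-order regret against $m_i^*$. It depends on $h$ only through the term $h_iB_i(X_i-B_i/2)$.

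**Lemma 2 (Equilibrium Directions).** *There is a linear map $(\xi,p)\mapsto e(\xi,p)$ on $L\times L^\perp$ such that $e=e(\xi,p)$ satisfies, for all $i$ and $h$,*
$$X_i(e)=\xi_i,\qquad (Q(h)e)_i=(p_i+h_i\xi_i)\,c_{ii}.\tag{6}$$
*Every $c_{ii}$ is nonzero. Moreover, $\det Q(h)$ is a nonzero constant times $\big(\prod_ih_i\big)\sum_i1/h_i$ for private goods, and a nonzero constant times $\sum_ih_i$ for public goods.*

*Proof.* For positive $h$, let $J_h(\xi,p)=(h_i\xi_i+p_i)_i$. Relative to $\mathbb R^N=L\oplus L^\perp$, this map is block triangular. Its determinant is that of $\operatorname{diag}(h)$ compressed to $L$. This equals $\frac1N\big(\prod_ih_i\big)\sum_i1/h_i$ for private goods and $\frac1N\sum_ih_i$ for public goods.

Put $\theta=J_{h^0}(\xi,p)$ and $e=Q(h^0)^{-1}(\theta_ic_{ii})_i$. The utilities
$$(p_i^*+s\theta_i)x_i-\tfrac12h_i^0(x_i-x_i^*)^2$$
have efficient allocation $x^*+s\xi$. By the implicit function theorem, their first-order conditions have a solution $m^*+se+o(s)$. It is an NE by (R1), so its allocation is $x^*+s\xi$. This gives $X(e)=\xi$. The second identity in (6) holds at $h^0$ by definition, and for general $h$ by the formula for $Q(h)$.

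If $\theta$ is the $j$th unit vector, then
$$\xi_i\neq0\quad\text{for every } i.\tag{7}$$
Indeed, for public goods $\xi_i=1/\sum_kh_k^0$. For private goods $\xi_i=(\theta_i-p_i)/h_i^0$, where $p_i=(1/h_j^0)/\sum_k(1/h_k^0)\in(0,1)$. So $c_{jj}\ne0$, since otherwise $e=0$.

Finally, the matrix determinant lemma gives
$$\frac{\det Q(h)}{\det Q(h^0)}=\det\big(I+\operatorname{diag}(h-h^0)\,G\big),$$
where $G$ is the map $\theta\mapsto X(e)=\xi$. The matrix on the right is $J_hJ_{h^0}^{-1}$. ∎

**Lemma 3 (Common Weights).** *There are $\lambda_1,\dots,\lambda_N>0$ such that*
$$\Phi_h(z):=\sum_i\lambda_i\rho_i(z;h)\ge0\qquad\text{for all } z \text{ and all } h\in[\ell,\eta]^N.$$

*Proof.* Let $U\subset\mathcal M$ be an open product neighborhood of $m^*$ on which the mechanism is $C^2$.

*Step 1: the agents cannot all have negative regret.* Let $v$ be tangent with curvature $h^0$, and put $r_i(m)=u_i(m_i^*,m_{-i})-u_i(m)$. We claim that no finitely supported distribution $\sigma$ on $U$ has $\mathbb E_\sigma r_i<0$ for all $i$.

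Suppose one does. Since $c_{11}\ne0$, some point of $U$ has an allocation other than $x^*$. Add it to the support of $\sigma$ with a weight small enough to keep the strict inequalities. Consider the following equations in $\tilde m$:
$$(1-\alpha)\nabla_{m_i}u_i(\tilde m)+\alpha\,\mathbb E_{m\sim\sigma}\nabla_{m_i}u_i(\tilde m_i,m_{-i})=0,\qquad i\in\mathcal N.$$
At $\alpha=0$ they are solved by $m^*$, with nonsingular Jacobian $-Q(h^0)$. So for small $\alpha>0$ they have a solution $m^\alpha$, which tends to $m^*$ as $\alpha\to0$.

Let $\nu=(1-\alpha)\delta_{m^\alpha}+\alpha\sigma$. By (R1), $m_i^\alpha$ is a best fixed message for agent $i$ against $\nu$. Her gain from switching to it is
$$\alpha\,\mathbb E_\sigma\big[u_i(m_i^\alpha,m_{-i})-u_i(m)\big],$$
which is negative for small $\alpha$. So $\nu$ is an inefficient CCE, a contradiction.

*Step 2: placing different curvatures at different scales.* Suppose there are directions $z(k)$, curvatures $h(k)\in[\ell,\eta]^N$ and weights $w_k>0$, for $k=1,\dots,n$, such that
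$$\sum_kw_k\,\rho_i(z(k);h(k))<0\quad\text{for all } i.\tag{8}$$
Choose continuous $g_i:\mathbb R\to[\ell,\eta]$ with $g_i(k)=h_i(k)$ for $k=1,\dots,n$, and $g_i=h_i^0$ on $[n+1,\infty)$. For $\varepsilon\in(0,1)$, define $v_i(x_i^*+s)=p_i^*s-\psi_i(s)$, where
$$\psi_i(0)=\psi_i'(0)=0,\qquad\psi_i''(s)=g_i\Big(\frac{\log|s|}{\log\varepsilon}\Big)\quad (s\neq0).$$
Near zero, $\psi_i''=h_i^0$. So this profile lies in $\mathcal V_\eta$ and is tangent with curvature $h^0$. By dominated convergence, as $\varepsilon\to0$,
$$\varepsilon^{-2k}\psi_i(\varepsilon^ks)=\int_0^s(s-t)\,g_i\Big(k+\frac{\log|t|}{\log\varepsilon}\Big)dt\;\longrightarrow\;\tfrac12h_i(k)s^2,$$
uniformly for bounded $s$.

We have $u_i=-\tau_i-\psi_i(\hat x_i-x_i^*)$ up to a constant. At $m^*+\varepsilon^kz(k)$, the argument of $\psi_i$ is $\varepsilon^k(X_i+o(1))$. After agent $i$ reverts to $m_i^*$, it is $\varepsilon^k(X_i-B_i+o(1))$. Here $X_i$ and $B_i$ are evaluated at $z(k)$. Combining this with the Taylor expansion of $\tau_i$ gives
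$$\varepsilon^{-2k}\,r_i\big(m^*+\varepsilon^kz(k)\big)\to\rho_i(z(k);h(k)).$$
Give these $n$ points probabilities proportional to $w_k\varepsilon^{-2k}$. For small $\varepsilon$, (8) then contradicts Step 1.

Hence the convex hull of the vectors $(\rho_i(z;h))_i$ misses the open negative orthant. A separating hyperplane gives $\lambda\ge0$, $\lambda\ne0$, with $\Phi_h\ge0$ for all $h$.

*Step 3: positivity.* Suppose $Z=\{j:\lambda_j=0\}$ is nonempty. Take $i\notin Z$, $j\in Z$, and $z$ supported on these two blocks. Then
$$\Phi_h(z)=\lambda_i\big(\tfrac12z_i^\top Q_{ii}(h)z_i+z_i^\top Q_{ij}(h)z_j\big).$$
Nonnegativity forces $Q_{ij}(h)=0$ for all $h$. Since $c_{ii}\neq0$, varying $h_i$ also gives $c_{ij}=0$.

So $Q(h^0)$ is block triangular. Let $\theta$ be the $j$th unit vector, with $j\in Z$. The corresponding $e$ is supported on $Z$, so $\xi_i=X_i(e)=0$ for $i\notin Z$. This contradicts (7). ∎

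## D Proofs of Propositions 3 and 4 (Network Characterization, Feasibility)

**(a) implies (b), and (b) implies (c).** The second implication was noted in Section 5. For the first, Proposition 2 leaves only regularity to check. Condition (R1) and smoothness are clear. The Jacobian of the mechanism of Section 3 satisfies
$$z'^\top Qz=\omega(z',z)+\sum_ih_i\hat x_i(z')\hat x_i(z).$$
If $Qz=0$, taking $z'=z$ gives $\hat x(z)=0$. Then $\omega(\cdot,z)=0$, and $z=0$ by Lemma 1. This proves (R2).

**The limit of large $\eta$.** If the remaining claims held for no threshold, there would be a sequence of counterexamples with $\eta\to\infty$. Passing to a subsequence, we may fix the graph and the allocation problem. The message dimensions may vary.

Apply Appendix C to each mechanism in the sequence. Write $Q$ and $\Phi$ for $Q(h)$ and $\Phi_h$ at $h=(\ell,\dots,\ell)$, and put $\Delta=\eta-\ell$. Let $z|_j$ denote $z$ with all blocks except the $j$th set to zero. Let
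$$P=\{(\xi,p)\in L\times L^\perp:\|\xi\|_\infty\le1,\ \|p\|_\infty\le1\}.$$
For any $i\ne k$, the set $P$ contains a pair with
$$\xi_ip_i=1,\qquad\xi_kp_k=-1,\qquad\xi_jp_j=0\ \text{ for all other } j.\tag{9}$$
To see this, take one of $\xi,p$ to be the all-ones vector.

We claim that, after scaling $\lambda$ and passing to a subsequence, every $e=e(\xi,p)$ with $(\xi,p)\in P$ satisfies
$$\lambda_i\to1,\qquad B_i(e)\to\xi_i,\qquad X_i(e|_j)\to0\ \ (j\ne i),\qquad\Phi(e|_i)\to0.\tag{10}$$

The proof uses two relations. First, by (6),
$$\Phi(e)+\sum_j\Phi(e|_j)=\sum_i\lambda_i\,e_i\cdot(Qe)_i=\sum_i\lambda_iB_i(e)(p_i+\ell\xi_i).\tag{11}$$
Every term on the left is nonnegative.

Second, let $z_i=0$ and let $w$ be supported on block $i$. Raise $h_i$ alone to $\eta$ and apply Lemma 3 to $z+sw$. Since $\Phi(z+sw)\le2\Phi(z)+2s^2\Phi(w)$, for all real $s$ we have
$$0\le2\Phi(z)+s\,\Delta\lambda_iB_i(w)X_i(z)+s^2\big(2\Phi(w)+\tfrac12\Delta\lambda_iB_i(w)^2\big).$$
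The discriminant is therefore nonpositive:
$$\big(\Delta\lambda_iB_i(w)X_i(z)\big)^2\le4\Phi(z)\big(4\Phi(w)+\Delta\lambda_iB_i(w)^2\big).\tag{12}$$

Let $b_i=\max_PB_i(e)=\max_P|B_i(e)|$ and $\mu_i=\lambda_ib_i$. Suppose all $\mu_i$ vanish. Then (11) gives $\Phi(e|_j)=0$, and (12) with $w_i=c_{ii}$ gives $X_i(e|_j)=0$ for $j\ne i$. So $\xi_i=B_i(e)=0$ throughout $P$, which is false.

We may therefore scale $\lambda$ so that $\max_i\mu_i=1$, and assume that $\mu_i\to\bar\mu_i$. By (11), $\Phi(e|_j)\le2N$ on $P$.

Suppose $\bar\mu_i>0$. In (12), take $z=e|_j$ with $j\ne i$, and let $w$ be the $i$th block of a direction attaining $b_i$. This gives
$$X_i(e|_j)^2\le\frac{64N^2}{(\Delta\mu_i)^2}+\frac{8Nb_i}{\Delta\mu_i}=o(1)\,(1+b_i),$$
uniformly on $P$. Since $\xi_i-B_i(e)=\sum_{j\ne i}X_i(e|_j)$, we get $b_i\le1+o(1)\sqrt{1+b_i}$. So $b_i$ is bounded. It follows that $X_i(e|_j)\to0$ and $B_i(e)\to\xi_i$ uniformly on $P$. Hence $b_i\to1$ and $\lambda_i\to\bar\mu_i$.

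If $\bar\mu_i=0$, then $|\lambda_iB_i(e)|\le\mu_i\to0$. In both cases $\lambda_iB_i(e)\to\bar\mu_i\xi_i$.

Passing to the limit in (11) gives $\sum_i\bar\mu_i\xi_ip_i\ge0$ on $P$. By (9), all $\bar\mu_i$ are equal, so all equal $1$. The right side of (11) then tends to $\xi\cdot p=0$. This proves (10).

**Proposition 4.** If $\hat x(m)\in L$ for all $m$, then $X(e|_j)\in L$. Choose $\xi$ with $\xi_j=1$. By (10), $X(e|_j)$ tends to the $j$th unit vector. This vector is not in the closed set $L$, a contradiction. ∎

**(c) implies (a).** Fix $(\xi,p)\in P$, and put $e=e(\xi,0)$ and $f=e(0,p)$. Define
$$a_{ij}=\lambda_i\,e_i^\top Q_{ij}f_j,\qquad a'_{ij}=\lambda_j\,f_j^\top Q_{ji}e_i .$$
Expand $\Phi(e|_i\pm f|_j)\ge0$. For $i\neq j$ this gives $|a_{ij}+a'_{ij}|\le\Phi(e|_i)+\Phi(f|_j)$. For $i=j$ it gives the same bound on $|a_{ii}|=|a'_{ii}|$. By (10),
$$a_{ij}+a'_{ij}\to0,\qquad a_{ii}\to0.$$

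The mechanism is distributed, so $Q_{ij}=0$ for $j\notin\mathcal N(i)\cup\{i\}$. If distinct agents $i,j$ are not adjacent in $\mathcal G_2$, one of $a_{ij},a'_{ij}$ is therefore zero. Thus
$$a_{ij}\to0\quad\text{unless } i \text{ and } j \text{ are adjacent in }\mathcal G_2.\tag{13}$$
By (6) and (10),
$$\sum_ja_{ij}=\lambda_iB_i(e)\,p_i\to\xi_ip_i,\qquad\sum_ia'_{ij}=\lambda_jB_j(f)\,\ell\,\xi_j\to0.$$
The second limit gives $\sum_ia_{ij}\to0$.

Suppose (a) fails. If $\mathcal G_2$ is disconnected, let $S=S'$ be one component. If it is connected and bipartite, let $S$ and $S'$ be its two sides. In both cases $S$ is a nonempty proper subset of $\mathcal N$, and adjacent agents $i,j$ satisfy $i\in S\iff j\in S'$. By (13),
$$\sum_{i\in S}\sum_ja_{ij}-\sum_{j\in S'}\sum_ia_{ij}=\sum_{i,j}\big(\mathbf 1_S(i)-\mathbf 1_{S'}(j)\big)a_{ij}\to0.$$
So $\sum_{i\in S}\xi_ip_i=0$ throughout $P$. This contradicts (9) with $i\in S$ and $k\notin S$. ∎

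## E Proof of Proposition 5 (Incompatibility)

Suppose such a mechanism exists, and use the notation of Appendix C. Write $Q(h)=D(h)+A(h)$, where $D(h)$ is the block diagonal part.

*Step 1: $D(h)$ is positive definite when all $h_i>\ell$.* Suppose $Q_{ii}(h^0)w=0$ with $w\ne0$. Under $v^0$, move the other agents' messages from $m^*_{-i}$ by $sz_{-i}$. Agent $i$'s best response moves by some $d(s)=O(s)$, and her first-order condition gives
$$Q_{ii}(h^0)d(s)+s\sum_{j\ne i}Q_{ij}(h^0)z_j=o(s).$$
Multiplying by $w^\top$ shows that $w^\top Q_{ij}(h^0)=0$ for every $j$. This contradicts (R2), so $Q_{ii}(h^0)$ is nonsingular.

Now $Q_{ii}(h)=Q_{ii}(\ell,\dots,\ell)+(h_i-\ell)c_{ii}c_{ii}^\top$, and both terms are positive semidefinite. If $h_i>\ell$, a null vector of $Q_{ii}(h)$ is annihilated by both terms, and hence by $Q_{ii}(h^0)$. So it is zero.

*Step 2: a zero-free region.* Put $\kappa=162N$ and $\ell'=\eta/\kappa$. Since $\eta^2\ge169N$, we have $\ell'>\ell$. For $h\in[\ell',\eta]^N$ and $\zeta\in\mathbb C$, let
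$$F(\zeta;h)=\det\big(D(h)+\zeta A(h)\big).$$
For the tangent quadratic profile of curvature $h$, the best response is $C^1$ near $m^*$, with Jacobian $-D^{-1}A$. At a Lyapunov stable fixed point, the Jacobian has no eigenvalue of modulus greater than one. So $F(\zeta;h)\ne0$ for $|\zeta|<1$.

Next, suppose $(D+\zeta A)z=0$ for a complex vector $z\ne0$. Then $\zeta\neq0$, and Lemma 3 gives
$$0\le\Phi_h(\operatorname{Re}z)+\Phi_h(\operatorname{Im}z)=\Big(\frac12-\operatorname{Re}\frac1\zeta\Big)\sum_i\lambda_i\,\bar z_i^\top Q_{ii}(h)z_i .$$
The last sum is positive. So $\operatorname{Re}(1/\zeta)\le1/2$, which means $|\zeta-1|\ge1$. Thus $F(\cdot\,;h)$ has no zero in
$$\Omega=\{|\zeta|<1\}\cup\{|\zeta-1|<1\}.$$

*Step 3: the interaction of two agents.* Fix $h_3,\dots,h_N$ at $\eta$ for private goods and at $\ell'$ for public goods, and write $F(\zeta;h_1,h_2)$. The curvature $h_1$ enters $D+\zeta A$ through a rank-one term, so $F$ is affine in $h_1$. For $\zeta\in\Omega$, it does not vanish for any $h_1\in[\ell',\eta]$. Hence the ratio $F(\zeta;\eta,h_2)/F(\zeta;\ell',h_2)$ avoids $(-\infty,0]$.

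Using principal logarithms, define
$$g(\zeta)=\operatorname{Log}\frac{F(\zeta;\eta,\eta)}{F(\zeta;\ell',\eta)}-\operatorname{Log}\frac{F(\zeta;\eta,\ell')}{F(\zeta;\ell',\ell')}.$$
This function is holomorphic on $\Omega$, and $|\operatorname{Im}g|<2\pi$.

The matrix $D^{-1}A$ has zero diagonal blocks, so
$$F(\zeta;h)=\big(1+O(\zeta^2)\big)\prod_i\det Q_{ii}(h).$$
The $i$th factor depends only on $h_i$, so these factors cancel in $g$. Therefore $g(0)=g'(0)=0$.

At $\zeta=1$ we have $F=\det Q(h)$. By Lemma 2, both ratios are positive, so $g(1)$ is real. For both allocation problems, the same lemma gives
$$e^{g(1)}=\frac{N(2\kappa+N-2)}{(\kappa+N-1)^2}<\frac{2N}{\kappa}=\frac1{81}.\tag{14}$$

*Step 4: the Schwarz lemma.* The map
$$\zeta\mapsto\frac{\zeta-e^{\mathrm i\pi/3}}{\zeta-e^{-\mathrm i\pi/3}}$$
sends $\Omega$ onto the sector of arguments $(\pi/3,5\pi/3)$. It sends $0$ to $e^{2\pi\mathrm i/3}$ and $1$ to $e^{4\pi\mathrm i/3}$. Rotating by $-\pi/3$ and raising to the power $3/4$ maps this sector onto the upper half-plane. The two points go to $e^{\mathrm i\pi/4}$ and $e^{3\pi\mathrm i/4}$. So there is a conformal map $\varphi$ of $\Omega$ onto the unit disc with $\varphi(0)=0$ and
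$$|\varphi(1)|=\left|\frac{e^{3\pi\mathrm i/4}-e^{\mathrm i\pi/4}}{e^{3\pi\mathrm i/4}-e^{-\mathrm i\pi/4}}\right|=\frac1{\sqrt2}.$$

Since $|\operatorname{Im}(g/8)|<\pi/4$, the function $\tanh(g/8)$ maps $\Omega$ into the unit disc. It vanishes to second order at $0$. The Schwarz lemma gives
$$|\tanh(g(1)/8)|\le|\varphi(1)|^2=\tfrac12.$$
Hence $|g(1)|\le8\operatorname{artanh}\frac12=\log81$, which contradicts (14). ∎
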